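\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Approximate Kernel for\\ Matroid-Constrained Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{Matroid-Constrained Vertex Cover}, a matroid of rank $k$ is defined on the vertices of an edge-weighted graph, and one looks for an independent set covering as much weight as possible. Huang and Sellier showed that, for partition, laminar, and transversal matroids, a small set of vertices containing a $(1-\varepsilon)$-approximate solution can be found in polynomial time. Sellier extended this to all matroids, using matroid union, a density decomposition, and dependent randomized rounding.

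We give a one-page deterministic proof that uses only two elementary properties of the span. It shows that, in any matroid, $t$ greedily chosen disjoint independent sets together contain a $\frac{t}{t+1}$-approximate solution. This yields a kernel of at most $k/\varepsilon$ vertices and a $(1-\varepsilon)$ approximation in $\left(\frac{1}{\varepsilon}\right)^{O(k)}n^{O(1)}$ time. The ratio $\frac{t}{t+1}$ slightly improves on the earlier $1-\frac{1}{t}$, and it is tight for this kernel.
\end{abstract}

\paragraph*{Keywords} Maximum vertex cover, matroid, approximate kernel, greedy algorithm

\section{Introduction}

\paragraph*{The Problem}
Consider a graph $G=(V,E)$ on $n$ vertices with non-negative edge weights $w$. A set $S\subseteq V$ \emph{covers} the edges that have an endpoint in $S$, and $E_G(S)$ stands for their total weight. The \emph{weighted degree} of a vertex $v$ is $\deg_w(v)=E_G(\{v\})$. For a function $h$ on vertices we write $h(S)=\sum_{v\in S}h(v)$, and we abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

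We also have a matroid $\mathcal{M}=(V,\mathcal{I})$ of rank $k$, accessed through an independence oracle. The \emph{matroid-constrained vertex cover} problem asks for a set $S\in\mathcal{I}$ maximizing $E_G(S)$. A set $X$ \emph{spans} a vertex $v$ if $X+v$ and $X$ have the same rank, and it spans a set if it spans each of its elements. We need two basic facts (see~\cite[Chapter~39]{Schrijver}):
\begin{enumerate}[(a)]
\item if $X$ spans $Y$ and $Y$ spans $Z$, then $X$ spans $Z$;
\item if $X$ spans an independent set $Y$, then $|Y|\le |X|$.
\end{enumerate}

For a uniform matroid the problem is \textsc{max $k$-vertex cover}, for which Marx~\cite{Marx} gave a fixed-parameter tractable approximation scheme (FPT-AS), that is, a $(1-\varepsilon)$ approximation running in $f(\varepsilon,k)\cdot n^{O(1)}$ time. Skowron and Faliszewski~\cite{SF} and Manurangsi~\cite{Manurangsi} showed that it is enough to search among the $O(k/\varepsilon)$ vertices of largest degree. A small set of vertices that contains a $(1-\varepsilon)$-approximate solution is called here an \emph{approximate kernel}.

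\paragraph*{Kernels under a Matroid Constraint}
The main result of Huang and Sellier~\cite[Theorem~2]{HS} provides approximate kernels of size $\frac{k}{\varepsilon}$ for partition matroids, $\frac{2k}{\varepsilon}$ for laminar matroids, and $\frac{k}{\varepsilon}+k(k-1)$ for transversal matroids. The resulting FPT-AS takes $\left(\frac1\varepsilon\right)^{O(k)}n^{O(1)}$ time in the first two cases and $\left(\frac1\varepsilon+k\right)^{O(k)}n^{O(1)}$ time in the third. Kamiyama~\cite{Kamiyama} removed the term $k(k-1)$. Sellier~\cite{Sellier} then found, for every matroid and every positive integer $t$, a set of at most $tk$ vertices containing a $(1-\frac1t)$-approximate solution. Approximation schemes for more general coverage problems, based on branching, were later given by Inamdar et al.~\cite{Inamdar}.

Our purpose is to give a short proof of the following statement, which contains all three cases of the theorem of Huang and Sellier. Up to the rounding of $1/\varepsilon$, the statement is due to Sellier.

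\begin{theorem}\label{thm:main}
Let $\mathcal{M}$ be any matroid of rank $k$ and let $\varepsilon>0$. A set $V'\subseteq V$ of size at most $\frac{k}{\varepsilon}$ that contains a $(1-\varepsilon)$-approximate solution can be computed in polynomial time. For $\varepsilon<1$, such a solution can be found by enumeration in $\left(\frac1\varepsilon\right)^{O(k)}n^{O(1)}$ time; for $\varepsilon\ge1$, the empty set is one.
\end{theorem}

The proof carries over to hypergraphs with edges of bounded size (Appendix~\ref{app:hypergraph}).

\paragraph*{Comparison with Earlier Proofs}
The proofs in~\cite{HS,Kamiyama,Sellier} follow the plan of Manurangsi: keep the part of an optimal solution that lies in the kernel, and replace the rest by a random sample. Most of the work goes into making this sample independent in $\mathcal{M}$ while controlling its correlations. Huang and Sellier, and Kamiyama, do so through \emph{robust subsets}, with a separate construction for each class of matroids. Sellier decomposes an independent set of a matroid union into \emph{density-balanced subsets} of successive contractions, and then applies Edmonds' matroid partition theorem and the dependent rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}.

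We do not sample, so we need none of these tools. Our kernel consists of $t$ disjoint independent \emph{layers}, each of which can stand in for the discarded vertices. We keep the same part of the optimal solution and complete it greedily. When an edge gets covered, at most one other vertex loses value, so some layer loses at most a $1/t$ fraction of the covered weight. Comparing the greedy choices with that layer finishes the proof.

The ingredients have precedents. Peeling off maximal independent sets is how Nagamochi and Ibaraki~\cite{NI} build sparse connectivity certificates. The greedy rule is that of Fisher, Nemhauser, and Wolsey~\cite{FNW}, and counting the elements above each threshold is a classical way to analyze the matroid greedy algorithm~\cite{Edmonds}. For a cardinality constraint, Skowron and Faliszewski~\cite{SF} and Skowron~\cite{Skowron} already repair an optimal solution one element at a time, bounding the loss of each step by averaging. In a matroid, $t$ layers guarantee only $t$ candidates per step, so that accounting would lead to a kernel of order $k^2/\varepsilon$. What gives $k/\varepsilon$ here is that each edge is charged once over the whole run.

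The robustness theorem~\cite[Theorem~8]{HS} thus plays no role in our proof. Since it is of combinatorial interest in itself, we give a short proof of it too, in Appendix~\ref{app:robust}.

\section{Kernelization by Layers}\label{sec:kernel}

In this section we define the property that we need from the kernel, build a set having it, and deduce Theorem~\ref{thm:main}.

\begin{definition}\label{def:layered}
Let $t$ be a positive integer. A set $V'\subseteq V$ is \emph{$t$-layered} if it is the union of disjoint, possibly empty, independent sets $B_1,\dots,B_t$ (its \emph{layers}) such that, for every $i$, each vertex $v\in V\setminus V'$ is spanned by $\{u\in B_i:\deg_w(u)\ge\deg_w(v)\}$.
\end{definition}

To build such a set, start with $t$ empty layers and scan the vertices by non-increasing weighted degree. Put each vertex into the first layer that remains independent with it, and discard the vertex if there is no such layer. A discarded vertex is already spanned by every layer when it is scanned, so the union $V'$ of the layers is $t$-layered. Clearly $|V'|\le tk$. At most $n$ layers are ever needed, so the running time is polynomial whatever the value of $t$.

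\begin{theorem}\label{thm:layers}
If $V'$ is $t$-layered, then for every $O\in\mathcal{I}$ there is an independent set $S\subseteq V'$ with $E_G(S)\ge\frac{t}{t+1}\cdot E_G(O)$.
\end{theorem}

We prove this in the next section, after checking that it gives the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varepsilon\ge1$, take $V'=\emptyset$. Otherwise build a $t$-layered set $V'$ for $t=\lceil1/\varepsilon\rceil-1\ge1$. Then $|V'|\le tk\le k/\varepsilon$ and $\frac{t}{t+1}\ge1-\varepsilon$, so by Theorem~\ref{thm:layers} a best independent subset of $V'$ is a $(1-\varepsilon)$-approximate solution. If $\varepsilon\ge1/2$, then $t=1$ and $V'$ itself is such a subset. If $\varepsilon<1/2$, we try all the subsets of $V'$ of size at most $k$; there are at most $(et)^k\le(1/\varepsilon)^{3k}$ of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:layers}}\label{sec:proof}

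Let $O^{in}=O\cap V'$ and $O^{out}=O\setminus V'$. We build $S$ one vertex at a time. First insert the vertices of $O^{in}$, in any order. Then, as long as some vertex of $V'$ is not spanned by $S$, insert such a vertex, choosing one that increases $E_G(S)$ the most. The final set $S$ is an independent subset of $V'$ that spans $V'$.

For $v\in V'$, let the \emph{gain} $g(v)$ be the weight of the edges at $v$ that are still uncovered just before $v$ is inserted, or at the end if $v$ is never inserted. Let the \emph{loss} of $v$ be $\ell(v)=\deg_w(v)-g(v)\ge0$. An edge contributes to a loss only if $S$ covers it, and it does not contribute to the loss of the endpoint that covered it first. Hence
\begin{equation}\label{eq:loss}
\ell(V')\le E_G(S).
\end{equation}
As the layers are disjoint, one of them, say $B$, satisfies $\ell(B)\le E_G(S)/t$.

\begin{claim}\label{cla:threshold}
We have $\deg_w(O^{out})\le g(S\setminus O^{in})+\ell(B)$.
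\end{claim}

\begin{proof}
For $\lambda>0$, define
\begin{align*}
O_\lambda&=\{v\in O^{out}:\lambda\le\deg_w(v)\},\\
S_\lambda&=\{v\in S\setminus O^{in}:\lambda\le g(v)\},\\
L_\lambda&=\{v\in B: g(v)<\lambda\le\deg_w(v)\}.
\end{align*}
Every $v\in V'$ with $g(v)\ge\lambda$ is spanned by $O^{in}\cup S_\lambda$. Indeed, at each greedy step at which $v$ is not yet spanned, $v$ is a candidate that would increase $E_G(S)$ by at least $g(v)$, so the vertex chosen at that step belongs to $S_\lambda$.

Therefore $O^{in}\cup S_\lambda\cup L_\lambda$ spans every vertex of $B$ of weighted degree at least $\lambda$. By Definition~\ref{def:layered}, these vertices span $O_\lambda$. So by~(a) the set $O^{in}\cup S_\lambda\cup L_\lambda$ spans the independent set $O^{in}\cup O_\lambda$, and (b) gives
\[|O_\lambda|\le|S_\lambda|+|L_\lambda|.\]
Integrated over $\lambda>0$, the three terms become $\deg_w(O^{out})$, $g(S\setminus O^{in})$, and $\ell(B)$.
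\end{proof}

The gain of an inserted vertex is the amount by which it increases the covered weight, so $E_G(S)=E_G(O^{in})+g(S\setminus O^{in})$. With Claim~\ref{cla:threshold} we get
\[E_G(O)\le E_G(O^{in})+\deg_w(O^{out})\le E_G(S)+\ell(B)\le\left(1+\frac1t\right)E_G(S),\]
which proves Theorem~\ref{thm:layers}.\qed

\section{Conclusion and Open Questions}

We end with two remarks. The first shows that the argument applies to the earlier kernels as well, and the second that the analysis is tight.

\begin{remark}\label{rem:union}
The kernels of~\cite{HS,Sellier} come from the greedy algorithm on the matroid union $\tau\mathcal{M}$: scan the vertices by non-increasing weight, and accept $v$ if $P+v$ can be partitioned into $\tau$ independent sets, where $P$ is the set accepted so far. Split the output into independent sets $B_1,\dots,B_\tau$ in any way. If $v$ was rejected, then each $B_i\cap P$ spans $v$, since otherwise adding $v$ to it would give such a partition of $P+v$. These kernels are therefore $\tau$-layered, and they contain a $\frac{\tau}{\tau+1}$-approximate solution.
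\end{remark}

\begin{remark}\label{rem:tight}
Take a star with center $a$ and $t$ edges of weight $1$, together with a disjoint edge $\{x,y\}$ of weight $1-\delta$, where $0<\delta<1$. Consider the partition matroid that allows $a$ and at most one other vertex. Our construction keeps exactly the vertices of the star, which cover weight $t$, whereas $\{a,x\}$ covers weight $t+1-\delta$. So the ratio in Theorem~\ref{thm:layers} cannot be improved, even for $k=2$.
\end{remark}

Our construction sees the graph only through its weighted degrees. We leave open whether a polynomial-time rule that looks at the edges can achieve a kernel of size $o(1/\varepsilon)\cdot k$ for every matroid.

\appendix

\section{Extension to Hypergraphs}\label{app:hypergraph}

Let every edge have at most $\eta\ge2$ endpoints. A covered edge now contributes to at most $\eta-1$ losses, so (\ref{eq:loss}) becomes $\ell(V')\le(\eta-1)\cdot E_G(S)$. Nothing else in Section~\ref{sec:proof} depends on the size of the edges. Hence a $t$-layered set contains a $\frac{t}{t+\eta-1}$-approximate solution. For $0<\varepsilon<1$ and $t=\lceil1/\varepsilon\rceil-1$, this ratio is at least $1-(\eta-1)\varepsilon$, which gives~\cite[Corollary~3]{HS} for every matroid. The ratio obtained in~\cite{Sellier} is $1-\frac{\eta-1}{t}$.

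\section{Robust Subsets}\label{app:robust}

This appendix is not needed for Theorem~\ref{thm:main}. Let $\omega$ be non-negative weights on $V$. For a set $V'$ and a base $O$, write again $O^{in}=O\cap V'$ and $O^{out}=O\setminus V'$. Huang and Sellier call $V'$ \emph{$t$-robust} if, for every base $O$, there are disjoint $t$-element sets $U_o\subseteq V'\setminus O$, one for each $o\in O^{out}$, with two properties: every element of $U_o$ has weight at least $\omega(o)$, and adding to $O^{in}$ any one element from each $U_o$ gives a base. The resulting set has $k$ elements, so only its independence has to be checked.

\begin{theorem}[{\cite[Theorem~8]{HS}}]\label{thm:robust}
The output $V'$ of the greedy algorithm on $\tau\mathcal{M}$ with weights $\omega$ is $t$-robust in each of the following cases:
\begin{enumerate}[(i)]
\item $\mathcal{M}$ is a partition matroid and $\tau\ge t$;
\item $\mathcal{M}$ is a laminar matroid and $\tau\ge2t$;
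\item $\mathcal{M}$ is a transversal matroid and $\tau\ge t+k-1$.
\end{enumerate}
\end{theorem}

The long case in~\cite{HS} is the laminar one, and we handle it with the following claim. The pairing in its proof resembles the rounding scheme of Srinivasan~\cite{Srinivasan}; see~\cite{BSY} for related reductions to partition matroids.

\begin{claim}\label{cla:groups}
Let $\mathcal{L}$ be a laminar family on $V$ and let $W\subseteq V$. There are disjoint $t$-element subsets of $W$, called \emph{groups}, such that each $X\in\mathcal{L}$ contains at least $\lfloor|W\cap X|/(2t)\rfloor$ groups and meets at most $\lceil|W\cap X|/(2t)\rceil$ groups.
\end{claim}

\begin{proof}
We maintain disjoint non-empty \emph{piles} of fewer than $2t$ elements, starting with the singletons of $W$. Visit the sets $X\in\mathcal{L}$ by non-decreasing size. While $X$ contains two piles $P$ and $Q$, say with $|P|\ge|Q|$, do the following. If $|P|+|Q|<2t$, merge them. Otherwise make a group out of $t$ elements of $P$, and throw away the rest of $P$ and $2t-|P|$ elements of $Q$. Each group thus uses up exactly $2t$ elements.

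When the visit of $X$ ends, every step so far has taken place inside $X$ or disjointly from it. So $X$ contains $\lfloor|W\cap X|/(2t)\rfloor$ groups and meets no other, and it contains one pile, or none if $2t$ divides $|W\cap X|$. A pile is never split in two, and it disappears when it yields a group. Hence at most one later group meets $X$, and none does if no pile was left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Fix a base $O$ and a partition of $V'$ into independent sets $B_1,\dots,B_\tau$.

In cases (i) and (ii), a set is independent when it has at most $k_X$ elements in each member $X$ of a laminar family $\mathcal{L}$. Any set with at most $\tau k_X$ elements in each $X$ splits into $\tau$ independent sets: order $V$ so that the members of $\mathcal{L}$ are intervals, and deal out the elements of the set cyclically. Hence each $o\in O^{out}$ lies in some $X_o\in\mathcal{L}$ that already held $\tau k_{X_o}$ accepted elements when $o$ was rejected. It follows that all elements of $V'\cap X_o$ have weight at least $\omega(o)$, and that each $B_i\cap X_o$ has $k_{X_o}$ elements and so spans $o$.

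For each $i$, start from $J=O$ and replace the elements $o\in O^{out}$ one by one. The set $J-o$ does not span $o$, so by~(a) it fails to span some element of $B_i\cap X_o$. Putting that element in place of $o$ keeps $J$ independent. In the end $J=O^{in}\cup A_i$, where $A_i\subseteq B_i\setminus O$ consists of one distinct element of $X_o$ for each $o$.

In case (i), $X_o$ is the partition class of $o$, and we let $U_o$ consist of the replacements of $o$ in $A_1,\dots,A_t$. Any choice from these sets preserves the number of elements in each class.

In case (ii), apply Claim~\ref{cla:groups} to $W=A_1\cup\dots\cup A_{2t}$. For every $X\in\mathcal{L}$,
\[|\{o\in O^{out}:X_o\subseteq X\}|\le\frac{|W\cap X|}{2t}\le k_X-|O^{in}\cap X|.\]
Go through $O^{out}$ by non-decreasing $|X_o|$, and let $U_o$ be an unused group inside $X_o$. One exists by the left inequality, because an earlier $o'$ whose group lies in $X_o$ has $X_{o'}\subseteq X_o$. By the right inequality, $X$ meets at most $k_X-|O^{in}\cap X|$ groups, which gives independence.

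In case (iii) we use essentially the argument of~\cite{HS}. A set is now independent when its elements can be matched to distinct members, containing them, of a given family $V_1,\dots,V_k$. Fix such a matching for $O$ and one for each $B_i$. Let $o\in O^{out}$ be matched to $V_j$. As in Remark~\ref{rem:union}, the elements of $B_i$ accepted before $o$ span $o$, so one of them is matched to $V_j$. This gives $\tau\ge t+k-1$ elements of weight at least $\omega(o)$, of which at most $|O^{in}|\le k-1$ are in $O$. Let $U_o$ consist of $t$ of the others. Different elements $o$ have different indices $j$, so the sets $U_o$ are disjoint, and any element of $U_o$ can take the place of $o$ in the matching of $O$.
\end{proof}

\end{document}
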